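\documentclass[11pt]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ccl}{C^{\mathrm{cl}}}
\newcommand{\SC}{\textup{\textbf{SC}}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corA}{Corollary A}
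\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}
\title[The section conjecture over function fields]{A short proof of Sa\"idi's theorem on the section conjecture over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sa\"idi proved that Grothendieck's section conjecture passes from the finite extensions of a suitable field $k$ of characteristic $0$ to a hyperbolic curve over a function field $k(C)$, provided that the Shafarevich--Tate group of the jacobian has trivial Tate module. We give a short proof, built on a linear projection $\Q_\ell\to\Q$ and two applications of one fixed point lemma. It uses no theorem on injective specialisation, and no finiteness or compactness of the set of rational points of a curve. It also shows that the hypothesis on the Shafarevich--Tate group is needed only for one prime and one non-zero quotient of the jacobian.
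\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $0$, with absolute Galois group $G_k$. By a \emph{hyperbolic curve} over $k$ we mean a smooth, proper, geometrically connected curve $X$ of genus at least $2$. Its \'etale fundamental group is an extension
\[
1\to\pi_1(X_{\bar k})\to\pi_1(X)\to G_k\to 1 .
\]
A continuous splitting $s$ of this extension is called a \emph{section} of $\pi_1(X)$, and $[s]$ denotes its class under conjugation by $\pi_1(X_{\bar k})$. Each $x\in X(k)$ gives a class $[s_x]$ by functoriality. The sections in these classes are called \emph{point-theoretic}.

\begin{definition}
The \SC{} (section conjecture) \emph{holds for $X$} if $x\mapsto[s_x]$ is a bijection from $X(k)$ to the set of classes of sections. It \emph{holds over $k$} if it holds for all hyperbolic curves over $k$.
\end{definition}

Grothendieck \cite{Gro} predicted that the \SC{} holds over each finitely generated extension of $\Q$. Sa\"idi \cite{Sai} reduced this, conditionally, to the case of number fields, by going up one transcendence degree at a time. We recall his result.

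A \emph{base curve} over $k$ will be a smooth, separated, connected curve $C$ over $k$. Write $K=k(C)$, write $\Ccl$ for the set of closed points, and let $K_c$ be the completion of $K$ at $c\in\Ccl$. An abelian scheme $\cA\to C$ with generic fibre $A$ has the \emph{Shafarevich--Tate group}
\[
\Sha(\cA)=\Ker\Bigl(H^1(G_K,A)\to\prod_{c\in\Ccl}H^1(G_{K_c},A)\Bigr).
\]

\begin{definition}[{\cite[Definition 0.2]{Sai}}]
We use the following conditions on a field $k'$ of characteristic $0$. In them $B$ ranges over abelian varieties, and $U$ over base curves, over $k'$.
\begin{itemize}
\item[(i)] $\Hom_{G_{k'}}(\Z_p(1),T_pB)=0$ for all primes $p$.
\item[(ii)] Every hyperbolic curve over $k'$ satisfies the \SC.
\item[(iii)] $T\Sha(\cA)=0$ for all abelian schemes $\cA\to U$.
\item[(iv)] For each quotient $D$ of the group $B(k')$: (a) $\bigcap_{N\ge1}ND=0$; (b) all the groups $D[N]$ are finite, and $TD=0$.
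\item[(v)] There is a Hausdorff field topology on $k'(U)$ in which all hyperbolic curves over $k'(U)$ have compact sets of rational points.
\item[(vi)] A finite \'etale $U$-scheme with a $k'(c)$-point above each closed point $c\in U$ has a $k'(U)$-point above the generic point.
\end{itemize}
The field $k$ \emph{strongly} satisfies a condition if all its finite extensions satisfy it.
\end{definition}

In the statements below, $C$ is a base curve over $k$, the morphism $\cX\to C$ is smooth and proper, its generic fibre $X$ is a hyperbolic curve over $K$, and $\cJ=\Pic^0_{\cX/C}$. The main results of \cite{Sai} are these.

\begin{thmA}[Sa\"idi]
If $k$ strongly satisfies \textup{(i), (ii), (iv), (v), (vi)}, if $X(K)\ne\emptyset$, and if $T\Sha(\cJ)=0$, then the \SC{} holds for $X$.
\end{thmA}

\begin{thmB}[Sa\"idi]
If $k$ strongly satisfies \textup{(i)--(vi)}, then the \SC{} holds over every finite extension of $K$.
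\end{thmB}

We obtain both as special cases of the next statement, which assumes neither (v) nor the existence of a rational point.

\begin{thmAp}
Let $k$ strongly satisfy \textup{(i), (iv), (vi)}, and let the \SC{} hold for the fibre $\cX_c$ over $k(c)$, for all $c\in\Ccl$. Suppose that there is a $C$-morphism $f:\cX\to\cA$ to an abelian scheme, non-constant on $X$, such that $T_\ell\Sha(\cA)=0$ for some prime $\ell$. Then the \SC{} holds for $X$.
\end{thmAp}

Since $T_\ell\Sha$ vanishes when the $\ell$-primary part of $\Sha$ is finite, the same proof gives the results of \cite{Sai} for finitely generated fields, including their $\ell$-primary forms (\cite[Corollaries A, B, 5.2 and Theorem 5.4]{Sai}; see also Remark \ref{selmer}).

\begin{corA}
Let $k$ be finitely generated over $\Q$, and let the \SC{} hold over its finite extensions. If $T_\ell\Sha(\cJ)=0$ for some prime $\ell$, then the \SC{} holds for $X$.
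\end{corA}

\begin{corB}
Suppose that for each abelian scheme $\cA$ over a base curve over a finitely generated extension of $\Q$ there is a prime $\ell$ with $T_\ell\Sha(\cA)=0$. Then the \SC{} over all number fields implies the \SC{} over all finitely generated extensions of $\Q$.
\end{corB}

One more result of \cite{Sai} follows when Theorem A$'$ is combined with a finiteness theorem of Sa\"idi and Tamagawa. That theorem is also an input to the original proof, and we use it nowhere else.

\begin{thmC}[Sa\"idi]
The \SC{} over all number fields implies the \SC{} for each hyperbolic curve $X$ over a finitely generated extension $K$ of $\Q$ such that $X_{\overline K}$ descends to $\overline\Q$.
\end{thmC}

The original proof of Theorem A runs as follows. A non-abelian weight argument \cite[Lemma 1.6]{HM} extends a section $s$ over $C$, and its specialisations give points $x_c\in\cX_c(k(c))$. The hypothesis on $\Sha$ puts the abelian part of $s$ in the completion of $\cJ(K)$. To bring it into $\cJ(K)$, one uses the theorem that $\cJ(K)$ embeds in the product of two suitable closed fibres \cite[Proposition 2.4]{PV}, and compares completions. The proof ends with Tamagawa's limit argument \cite[Proposition 2.8]{Tam}, using (v); for finitely generated fields, (v) is supplied by Faltings' theorem. The version with one prime is obtained separately, for finitely generated $k$, from the theory of discrete Selmer groups of \cite{ST}, which rests on a specialisation theorem for $H^1$. The same route is taken for birational sections in \cite{STy}. Bresciani \cite{Bre} has streamlined the method over finitely generated fields. He treats curves that map to a constant abelian variety, using Faltings' isogeny and finiteness theorems, and all curves under the weak Bombieri--Lang conjecture.

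We keep Sa\"idi's points $x_c$ and his use of $\Sha$. The rest is shortened by three observations.
\begin{itemize}
\item A section can be specialised by restricting it to a complement $D_c$ of the inertia group at $c$. It need not be extended over $C$.
\item The hypothesis on $\Sha$ gives a relation $f(x_c)=\sum\lambda_iP_i(c)$ with $P_i\in A(K)$ and $\lambda_i\in\Z_\ell$ \emph{independent of $c$}. A $\Q$-linear projection $\Q_\ell\to\Q$ makes the coefficients rational in all fibres at once, at the cost of torsion errors. So there is no need to find fibres in which $A(K)$ embeds.
\item By (vi), $G_K$ fixes a point of a profinite set as soon as almost all the $D_c$ do. Applied to the primitive vectors of a lattice, this removes the torsion errors. Applied to the part of the universal cover above a finite subset of $X$, it shows that $s$ is point-theoretic.
\end{itemize}
Apart from Kummer theory and Hensel's lemma, the proof of Theorem A$'$ quotes only standard facts from \cite{SGA} on specialisation and finite generation of fundamental groups.

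Several ingredients have earlier sources. The use of an arbitrary non-constant $f$, with Hilbert's theorem applied to a fibre of $f$, is taken from \cite{Bre}. Proposition \ref{finite} recasts the last step of \cite{Sai} and \cite{Bre} so that Tamagawa's limit involves only finite fibres; see \cite{Sto} for a counterpart over number fields. Lemma \ref{res} is the argument of \cite[Lemma 1.1(iii)]{ST}, and Lemma \ref{weak} is the usual proof of the weak Mordell--Weil theorem. Proposition \ref{torsion} is close to the specialisation theorems of \cite[\S1]{ST}, which are proved there with Serre's Frattini argument. Projecting onto $\Q$ and using the compactness of the set of primitive vectors are familiar devices. What appears to be new is that together they replace those specialisation theorems.

In \S1 and \S2 we set up Kummer classes and specialisation. The fixed point lemma and its two applications are in \S3. Theorems A$'$, A and B are proved in \S4, and finitely generated fields are treated in \S5.

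\begin{notations}
For an abelian group $D$ we write $D[N]$ for the $N$-torsion, $TD=\varprojlim_N D[N]$ and $T_pD=\varprojlim_n D[p^n]$, so that $TD=\prod_pT_pD$. For an abelian variety $B$ over $F$ we write $TB$ and $T_pB$ for the Tate modules of $B(\overline F)$. Cohomology is continuous. Tensor products are over $\Z$ and are not completed. \emph{Almost all} means all but finitely many.
\end{notations}

\section{Kummer classes and sections of abelian varieties}

Let $B$ be an abelian variety over a field $F$ of characteristic $0$, and let $\ell$ be a prime. We have $H^1(G_F,TB)=\prod_pH^1(G_F,T_pB)$, and we write $\xi^{(p)}$ for the components of a class $\xi$. In the limit, the Kummer sequences give a homomorphism
\[
\kappa:B(F)\to H^1(G_F,TB)
\]
with kernel $\bigcap_NNB(F)$, and an exact sequence of $\Z_\ell$-modules
\begin{equation}\label{kummer}
0\to\varprojlim_n B(F)/\ell^n\to H^1(G_F,T_\ell B)\to T_\ell H^1(G_F,B).
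\end{equation}
The origin of $B$ gives a decomposition $\pi_1(B)=TB\rtimes G_F$. This identifies the classes of sections of $\pi_1(B)$ with the elements of $H^1(G_F,TB)$, and identifies $[s_b]$ with $\kappa(b)$ for $b\in B(F)$ (cf.\ \cite[Chapter 7]{Sti}).

The next lemma is clear when $B(F)$ is finitely generated.

\begin{lemma}\label{mw}
Let $F$ satisfy \textup{(iv)}, and put $M=B(F)$.
\begin{enumerate}
\item The map $\kappa$ is injective, and $(T_pB)^{G_F}=0$ for all primes $p$.
\item The group $M/\ell$ is finite, and the Kummer map $M\otimes\Z_\ell\to H^1(G_F,T_\ell B)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is condition (iv) for $D=M$, and $M/\ell$ is finite by (iv)(b) for $D=M/\ell$. Choose a finitely generated subgroup $M_0$ with $M=M_0+\ell M$. Then $M/M_0$ is $\ell$-divisible. The image of any homomorphism $M/M_0\to\Q_\ell/\Z_\ell$ is therefore a divisible quotient of $M$, and is zero by (iv)(a). As $\Q_\ell/\Z_\ell$ is an injective $\Z$-module, every element of $M/M_0$ has finite order prime to $\ell$. Hence $M\otimes\Z_\ell=M_0\otimes\Z_\ell$ is a finitely generated $\Z_\ell$-module. It is thus equal to its completion $\varprojlim M/\ell^n$, and \eqref{kummer} applies.
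\end{proof}

\section{Specialisation at a closed point}

Throughout \S\S2--3, the field $k$ strongly satisfies (i), (iv), (vi), the family $\cX\to C$ is as in \S0, and $\cA\to C$ is an abelian scheme with generic fibre $A$. Replacing $k$ by its algebraic closure in $K$, we take $C$ to be geometrically connected. Put $M_c=\cA_c(k(c))$.

For $c\in\Ccl$, let $\cO_c\cong k(c)[[t]]$ be the valuation ring of $K_c$. Fix an embedding $\overline K\subset\overline{K_c}$, so that $G_{K_c}\subset G_K$. Let $D_c\subset G_{K_c}$ be the subgroup fixing a chosen compatible system of roots $t^{1/n}$. Since the residue characteristic is $0$,
\[
G_{K_c}=I_c\rtimes D_c,\qquad I_c\cong\widehat\Z(1),\qquad D_c\xrightarrow{\ \sim\ }G_{k(c)},
\]
where $I_c$ is the inertia group.

Let $\cY$ be $\cX$ or $\cA$, with generic fibre $Y$. We use Grothendieck's specialisation theorem \cite[Expos\'e X, 1.8, 2.1 and 3.9]{SGA}. It says that $\pi_1(Y_{K_c})$ is the preimage of $G_{K_c}$ in $\pi_1(Y)$, and that the homomorphism
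\[
\pi_1(Y_{K_c})\to\pi_1(\cY_{\cO_c})\cong\pi_1(\cY_c),
\]
which lies over $G_{K_c}\to G_{k(c)}$, is bijective on geometric fundamental groups. This homomorphism therefore identifies the preimage of $D_c$ with $\pi_1(\cY_c)$. So if $s$ is a section of $\pi_1(Y)$, or of $\pi_1(Y_{K_c})$, its restriction
\[
s_c:=s|_{D_c}
\]
is a section of $\pi_1(\cY_c)$. On classes of sections, this construction commutes with $C$-morphisms $\cX\to\cA$. A point $y\in Y(K_c)$ extends to a morphism $\Spec\cO_c\to\cY$, with reduction $y(c)$, and functoriality for this morphism gives
\begin{equation}\label{sp}
[(s_y)_c]=[s_{y(c)}].
\end{equation}
For $\cY=\cA$, we write $\xi_c\in H^1(D_c,TA)=H^1(G_{k(c)},T\cA_c)$ for the restriction of a class $\xi$. Then \eqref{sp} reads
\begin{equation}\label{spk}
\kappa(Q)_c=\kappa(Q(c))\qquad\text{for } Q\in A(K_c).
\end{equation}

\begin{lemma}\label{res}
The restriction map $H^1(G_{K_c},T_\ell A)\to H^1(D_c,T_\ell A)$ is injective.
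\end{lemma}

\begin{proof}
By good reduction, $I_c$ acts trivially on $T_\ell A$. A cocycle on $G_{K_c}$ thus restricts on $I_c$ to a $G_{k(c)}$-equivariant homomorphism $\widehat\Z(1)\to T_\ell\cA_c$, which is zero by (i). So the cocycle factors through $G_{K_c}/I_c\cong D_c$.
\end{proof}

The next lemma is again clear when $A(K)$ is finitely generated.

\begin{lemma}\label{weak}
The $\Z_\ell$-module $\varprojlim A(K)/\ell^n$ is generated by finitely many points of $A(K)$.
\end{lemma}

\begin{proof}
Since $A(K)=\cA(C)$ and multiplication by $\ell$ is finite \'etale on $\cA$, the Kummer map embeds $A(K)/\ell$ in $H^1(\pi_1(C),A[\ell])$. Fix $c\in\Ccl$. Each element of the kernel of $A(K)/\ell\to M_c/\ell$ is represented by a cocycle vanishing on the image of $D_c$. Now $D_c$ has open image in $G_k$, and $\pi_1(C_{\bar k})$ is topologically finitely generated \cite[Expos\'e XIII, 2.12]{SGA}. Hence $\pi_1(C)$ is topologically generated by the image of $D_c$ and finitely many further elements, and there are only finitely many such cocycles. As $M_c/\ell$ is finite by Lemma \ref{mw}, so is $A(K)/\ell$. Points $P_1,\dots,P_r$ that generate $A(K)/\ell$ generate every $A(K)/\ell^n$, and so they generate the limit, by compactness of $\Z_\ell^r$.
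\end{proof}

\section{Fixed points over function fields}

By a \emph{profinite $G_K$-set} we mean a cofiltered inverse limit of finite sets with continuous $G_K$-action.

\begin{lemma}\label{fix}
Let $\Omega$ be a profinite $G_K$-set. If $D_c$ has a fixed point in $\Omega$ for almost all $c\in\Ccl$, then so does $G_K$.
\end{lemma}

\begin{proof}
Write $\Omega=\varprojlim\Omega_j$ with $\Omega_j$ finite. Each $\Omega_j$ is the geometric generic fibre of a finite \'etale scheme over a dense open $U_j\subset C$, and we may remove the exceptional points from $U_j$. For a closed point $c\in U_j$, the fixed points of $D_c$ in $\Omega_j$ are the $k(c)$-points of this scheme above $c$. So $\Omega_j^{G_K}\ne\emptyset$ by (vi). Then $\Omega^{G_K}=\varprojlim\Omega_j^{G_K}$ is a limit of non-empty finite sets, and is non-empty.
\end{proof}

\begin{proposition}\label{torsion}
Let $\xi\in H^1(G_K,TA)$. If $\xi_c$ has finite order for all $c\in\Ccl$, and $\xi_{c_0}=0$ for some $c_0\in\Ccl$, then $\xi=0$.
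\end{proposition}

\begin{proof}
Fix a prime $p$, and represent $\xi^{(p)}$ by a cocycle $u$ that vanishes on $D_{c_0}$. Let $G_K$ act on the lattice $E=T_pA\oplus\Z_p$ by
\[
g(v,\lambda)=(gv+\lambda u(g),\,\lambda).
\]
The primitive vectors form a profinite $G_K$-set $\Omega=E\smallsetminus pE$. For each $c$ there are $n\ge1$ and $v\in T_pA$ with $nu(g)=v-gv$ for all $g\in D_c$. Thus $D_c$ fixes the non-zero vector $(v,n)$. Dividing by a power of $p$, we see that $D_c$ fixes a point of $\Omega$.

By Lemma \ref{fix}, $G_K$ fixes some $(w,\lambda)\in\Omega$. As $u$ vanishes on $D_{c_0}$, the vector $w$ is fixed by $D_{c_0}$, so $w=0$ by Lemma \ref{mw}(1). Hence $\lambda\neq0$ and $\lambda u=0$, which gives $u=0$.
\end{proof}

\begin{proposition}\label{finite}
Let $s$ be a section of $\pi_1(X)$, and let $\cZ\subset\cX$ be a closed subscheme whose generic fibre $Z$ is finite. Suppose that for all $c\in\Ccl$ we have $[s_c]=[s_{x_c}]$ with $x_c\in\cZ_c(k(c))$. Then $s$ is point-theoretic.
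\end{proposition}

\begin{proof}
Let $\widetilde X\to X_{\overline K}$ be the universal pro-\'etale cover. The group $\pi_1(X)$ acts on $\widetilde X(\overline K)$, compatibly with the action of $G_K$ on $X(\overline K)$. The sections attached to a rational point are exactly those whose image fixes a point above it. Let $\Omega\subset\widetilde X(\overline K)$ be the preimage of the finite set $Z(\overline K)$. Through $s$, it is a profinite $G_K$-set.

We may take $\cZ$ reduced. Then $\cZ\to C$ is \'etale above almost all $c$. For such $c$, Hensel's lemma lifts $x_c$ to a point $z\in Z(K_c)=Z(\overline K)^{G_{K_c}}$. By \eqref{sp}, the restrictions of $s$ and $s_z$ to $D_c$ are conjugate under $\pi_1(X_{\overline K})$. So $s(D_c)$ fixes a point of $\Omega$ above $z$.

By Lemma \ref{fix}, $s(G_K)$ fixes a point of $\Omega$. Its image $x\in Z(\overline K)$ is fixed by $G_K$, hence is rational, and $[s]=[s_x]$.
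\end{proof}

\section{Proofs of Theorems A$'$, A and B}

\subsection{Proof of Theorem A$'$}
Suppose first that $x,y\in X(K)=\cX(C)$ satisfy $[s_x]=[s_y]$. By \eqref{sp} and the \SC{} for the fibres, $x(c)=y(c)$ for all $c\in\Ccl$. Hence $x=y$.

Now let $s$ be any section of $\pi_1(X)$. By the \SC{} for the fibres, $[s_c]=[s_{x_c}]$ for some $x_c\in\cX_c(k(c))$. Put $a_c=f(x_c)\in M_c$, and let $\eta\in H^1(G_K,TA)$ be the class of the section $f_*\circ s$ of $\pi_1(A)$. By functoriality,
\begin{equation}\label{eta}
\eta_c=\kappa(a_c)\qquad\text{for all }c\in\Ccl .
\end{equation}

\emph{Step 1: an $\ell$-adic relation.} By Hensel's lemma, $a_c$ lifts to some $Q_c\in A(K_c)$. The classes $\eta^{(\ell)}$ and $\kappa(Q_c)^{(\ell)}$ agree on $D_c$ by \eqref{spk} and \eqref{eta}, and so they agree on $G_{K_c}$ by Lemma \ref{res}. This holds for all $c$, so the image of $\eta^{(\ell)}$ in $T_\ell H^1(G_K,A)$ lies in $T_\ell\Sha(\cA)=0$. By \eqref{kummer} and Lemma \ref{weak},
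\[
\eta^{(\ell)}=\sum_{i=1}^r\lambda_i\,\kappa(P_i)^{(\ell)}\qquad\text{with }\lambda_i\in\Z_\ell,\ P_i\in A(K).
\]
Restricting to $D_c$ and using Lemma \ref{mw}(2), we obtain, for all $c\in\Ccl$,
\begin{equation}\label{rel}
a_c\otimes1=\sum_{i=1}^rP_i(c)\otimes\lambda_i\qquad\text{in }M_c\otimes\Z_\ell .
\end{equation}

\emph{Step 2: a rational relation.} Choose a $\Q$-linear map $\rho:\Q_\ell\to\Q$ with $\rho(1)=1$; no continuity is required. Applying $\mathrm{id}\otimes\rho$ to \eqref{rel} gives
\[
a_c\otimes1=\sum_{i=1}^rP_i(c)\otimes\rho(\lambda_i)\qquad\text{in }M_c\otimes\Q .
\]
Let $m\ge1$ be a common denominator of the $\rho(\lambda_i)$, and put $P=\sum_i m\rho(\lambda_i)P_i\in A(K)$. Then
\[
e_c:=ma_c-P(c)
\]
is a torsion point for every $c$. Fix $c_0\in\Ccl$. After multiplying $m$ and $P$ by the order of $e_{c_0}$, we have $e_{c_0}=0$.

\emph{Step 3: conclusion.} The class $\xi=m\eta-\kappa(P)\in H^1(G_K,TA)$ satisfies $\xi_c=\kappa(e_c)$ for all $c$. So $\xi=0$ by Proposition \ref{torsion}, and then every $e_c$ is zero by Lemma \ref{mw}(1). In other words, all the $x_c$ lie in the closed subscheme $\cZ=(mf)^{-1}(P(C))$ of $\cX$. Its generic fibre is finite, because $mf$ is non-constant on the curve $X$. By Proposition \ref{finite}, $s$ is point-theoretic. \qed

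\subsection{Proofs of Theorems A and B}\label{AB}
Let $g$ be the genus of $X$. The formula
\[
f(x)=\cO\bigl((2g-2)x\bigr)\otimes\omega_{\cX/C}^{-1}
\]
defines a $C$-morphism $f:\cX\to\cJ$. Over $\overline K$ it is an Abel--Jacobi embedding followed by multiplication by $2g-2$ and a translation, so it is non-constant on $X$. If $k$ strongly satisfies (ii), the \SC{} holds for all closed fibres of $\cX$. If $T\Sha(\cJ)=0$, then $T_\ell\Sha(\cJ)=0$ for any $\ell$. Thus Theorem A$'$ gives Theorem A, even without (v) and without the hypothesis $X(K)\ne\emptyset$.

For Theorem B, let $L/K$ be finite. A hyperbolic curve over $L$ spreads out to a smooth proper family over some base curve over $k$ with function field $L$. By (iii), its relative jacobian has $T\Sha=0$, so the previous paragraph applies. \qed

\section{Finitely generated fields}

\begin{lemma}\label{fg}
A finitely generated extension $k$ of $\Q$ strongly satisfies \textup{(i), (iv), (vi)}.
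\end{lemma}

\begin{proof}
This is well known, and we recall the reasons. Finite extensions of $k$ are finitely generated, so it is enough to treat $k$ itself.

For (i), spread $B$ out over a normal finitely generated $\Z[1/p]$-algebra. A Frobenius element at a closed point with residue field $\mathbb F_q$ acts on $\Z_p(1)$ by $q$. By Weil's theorem, its eigenvalues on $T_pB$ have absolute value $\sqrt q$.

Condition (iv) holds because $B(k)$ is finitely generated, by the Mordell--Weil theorem over $k$ \cite{LN}.

For (vi), let $V\to U$ be the given finite \'etale morphism. After shrinking $U$, choose a finite \'etale morphism from $U$ to an open subscheme $W\subset\mathbb A^1_k$. Hilbert's irreducibility theorem \cite[Chapter 9]{Ser} gives a point of $W(k)$ whose fibre in each connected component of $V$ is a single point. Let $c\in U$ lie above it. The component of $V$ that has a $k(c)$-point above $c$ then has degree $1$ over $U$.
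\end{proof}

\begin{proof}[Proofs of Corollaries A and B]
Corollary A follows from Theorem A$'$ and Lemma \ref{fg}, with $f$ as in \S\ref{AB}. A finitely generated field $K$ of transcendence degree $n\ge1$ over $\Q$ is the function field of a geometrically connected base curve $C$ over a finitely generated field $k$ of transcendence degree $n-1$. Any hyperbolic curve over $K$ spreads out to a smooth proper family $\cX\to C$ after shrinking $C$. So Corollary B follows from Corollary A by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem C]
We use \cite[Theorem H]{ST}: if $k$ is finitely generated over $\Q$, the base curve $C$ is geometrically connected, and $A_{\overline K}$ descends to $\bar k$, then $\Sha(\cA)$ is finite.

Argue by induction on the transcendence degree $n$ of $K$. The case $n=0$ is the hypothesis. For $n\ge1$, choose $\cX\to C$ as above. An isomorphism $X_{\overline K}\cong Y_{\overline K}$, with $Y$ a curve over $\overline\Q$, spreads out over a curve over $\bar k$ that dominates $C$. After shrinking $C$, all closed geometric fibres of $\cX$ therefore descend to $\overline\Q$. So the \SC{} holds for each $\cX_c$, by induction. The group $\Sha(\cJ)$ is finite by the quoted theorem, and Theorem A$'$ applies.
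\end{proof}

\begin{remark}\label{selmer}
In \cite[Theorems 5.1 and 5.4]{Sai}, the hypothesis on $\Sha$ may be replaced by the hypothesis that the discrete Selmer group of $\cA=\cJ$ equals $A(K)$. That group consists of the classes in $H^1(G_K,TA)$ whose specialisation at each $c$ lies in $\kappa(M_c)$. It contains $\eta$, by \eqref{eta}. Under this hypothesis, then, $\eta=\kappa(P)$ for some $P\in A(K)$. Hence $a_c=P(c)$ for all $c$, and Proposition \ref{finite} gives these variants as well.
\end{remark}

\end{document}
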